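\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,mathrsfs,hyperref}
\numberwithin{equation}{section}
\newtheorem{introthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\Uq}{\mathcal{U}_q}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bs}{\boldsymbol{s}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bD}{\boldsymbol{\Delta}}
\newcommand{\bl}{\boldsymbol{\lambda}}
\newcommand{\oR}{\overline{R}}
\newcommand{\vw}{\overline{w_0}}
\newcommand{\bt}{\mathbin{\widetilde{\otimes}}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\sHom}{\underline{\Hom}}

\begin{document}
\title[Cluster structures on quantum configuration spaces]{Cluster structures on quantum configuration spaces of decorated flags, with and without localization}
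\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cO_q(\Conf_K\sA_G)$ be the quantum configuration space of $K\geq3$ decorated flags for a simply connected simple group $G$. Ishibashi and Oya constructed a quantum seed for it, and showed that it is contained in the resulting quantum cluster algebra when all frozen variables are inverted. We prove that this inclusion is an equality, and that $\cO_q(\Conf_K\sA_G)$ equals the quantum upper cluster algebra with no frozen variable inverted. All decorated triangulations give mutation equivalent quantum seeds.

We then determine, for every $G$, every $K$ and every set of inverted sides of the $K$-gon, whether the quantum cluster variables generate. Two sides always suffice. One side suffices exactly for $SL_n$ and $Sp_4$. With no side inverted, they generate exactly for $SL_2$ and $SL_3$, for $SL_4$ with $K\leq5$, for $Sp_4$ with $K\leq4$, and for $SL_5$ and $SL_6$ with $K=3$.
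\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Throughout, $G$ is a simply connected simple algebraic group over $\C$, and $\sA_G=G/U^+$ is its variety of decorated flags. The ring $\cO(\Conf_K\sA_G)=\cO(\sA_G^K)^G$ collects the invariants in all $K$-fold tensor products of irreducible $G$-modules. It has a cluster structure governed by the triangulations of a $K$-gon \cite{FG06,GS19}. One can therefore quantize it in two ways: by quantizing the seeds as in \cite{BZ}, or by replacing $G$ with the quantized enveloping algebra $\Uq$.

Ishibashi and Oya \cite{IO} study the second quantization,
\[
R_K:=\cO_q(\Conf_K\sA_G)=\big(\cO_q(\sA_G)^{\bt K}\big)^{\mathrm{inv}},
\]
which also occurs in \cite{JLSS}. They attach a quantum seed $\bi_K$ to a zigzag triangulation. Its frozen variables sit on the sides $(i,i+1)$ of the polygon, which we number by $i\in[1,K]$. For $I\subset[1,K]$, let $R_K^I=\cO_q(\Conf_K^I\sA_G)$ be the localization of $R_K$ at the frozen variables on the sides in $I$. Let $A_q^I\subset U_q^I$ be the quantum cluster algebra and the quantum upper cluster algebra of $\bi_K$ in which exactly these frozen variables are inverted. The superscript $\times$ stands for $I=[1,K]$. The main theorem of \cite{IO} is the inclusion
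\begin{equation}\label{eq:IO}
R_K^\times\subset A_q^\times ,
\end{equation}
and equality is proved there for $K=3,4$. In this paper we determine the relation between $R_K^I$, $A_q^I$ and $U_q^I$ for all $G$, all $K\geq3$ and all $I$.

\subsection{Independence of the decorated triangulation}
A \emph{decorated triangulation} $\bD$ is a triangulation of the $K$-gon in which each triangle carries a marked corner and a reduced word of $w_0$. Placing a seed of $R_3$ on each triangle gives a subset $\bA_{\bD}\subset R_K$.

\begin{introthm}[Theorem \ref{thm:indep}]\label{intro:indep}
Every $\bA_{\bD}$ is the cluster of a quantum seed mutation equivalent to $\bi_K$. The quantum cyclic shift permutes the seeds of this mutation class.
\end{introthm}

\subsection{Quantum upper cluster structures}
The upper algebra needs no localization at all.

\begin{introthm}[Theorem \ref{thm:upper}]\label{intro:upper}
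We have $R_K^I=U_q^I$ for every $I\subset[1,K]$. In particular, $\cO_q(\Conf_K\sA_G)=U_q^\varnothing$ and
\[
\cO_q(\Conf_K^\times\sA_G)=A_q^\times=U_q^\times .
\]
\end{introthm}

\subsection{Generation by quantum cluster variables}
The strongest conceivable form of \eqref{eq:IO} is $R_K=A_q^\varnothing$. This is false in general, and the next theorem says exactly how much localization is needed.

\begin{introthm}[Theorems \ref{thm:local}, \ref{thm:fail} and \ref{thm:small}]\label{intro:class}
The equality $A_q^I=R_K^I$ holds if and only if one of the following conditions is satisfied.
\begin{enumerate}
\item $|I|\geq2$.
\item $|I|=1$, and $G$ is $SL_n$ or $Sp_4$.
\item $I=\varnothing$, and $(G,K)$ occurs in the table
\[
\begin{array}{c|cccc}
G& SL_2,\ SL_3&SL_4&Sp_4&SL_5,\ SL_6\\ \hline
K&\text{arbitrary}&3,4,5&3,4&3
\end{array}
\]
\end{enumerate}
\end{introthm}

Case (1) rests on the fact that $q$-commutators with suitable cluster variables act as Chevalley generators on each tensor factor. The negative results come from an elementary restriction on the monomials that can occur in a cluster variable (Lemma \ref{lem:criterion}).

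For $|I|\leq1$ our proofs give the same classification at $q=1$. Fei \cite{Fei17} showed that $\cO(\Conf_3\sA_{SL_n})$ is generated by cluster variables for $n\leq5$, and raised the question for general $n$. The answer is yes for $n=6$ and no for all $n\geq7$.

\subsection{Earlier work}
At $q=1$ and with all frozen variables inverted, Theorem \ref{intro:upper} is known from \cite{SW,IOS}. We use the part of that result which concerns the upper algebra. For $q=1$, $K=3$ and no localization, upper cluster structures were obtained by Fei \cite{Fei17,Fei21}, Magee \cite{Magee} and Francone \cite{Francone}. The classical form of Theorem \ref{intro:indep} is due to Goncharov and Shen \cite{GS19}, and our proof lifts it.

On the quantum side, Muller \cite{Muller} treated $SL_2$, and Cao, Huang and Wang \cite{CHW} treated stated $SL_n$-skein algebras of polygons. Qin \cite{Qin} proved $A_q=U_q$ for the closely related seeds of double Bott--Samelson cells. The unlocalized theorem for $\cO_q(G)$ is proved in \cite{QY,OQY,Dey}, and it enters here through \cite[Theorem 6]{IO}.

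Orders of vanishing along frozen variables are used as in \cite{QY}, and the comparison of graded dimensions with $q=1$ is in the spirit of \cite{GLS20}. Some of the invariants that obstruct generation are modelled on Leclerc's imaginary vectors \cite{Leclerc}. That localization matters outside the minuscule case was anticipated in \cite[Section 10]{GLS08}.

\subsection{Future directions}
All quantum statements below are over the field $\Bbbk=\mathbb{Q}(q^{1/2d})$, where $d$ is the determinant of the Cartan matrix. We do not treat integral forms. The proof of Theorem \ref{intro:class}(1) divides by $q-q^{-1}$, so it does not decide the analogous question at $q=1$.

\subsection{General notation}
We use the Lie-theoretic notation of \cite{IO}. The simple roots, fundamental weights and simple reflections are $\alpha_s,\varpi_s,r_s$ $(s\in S)$, and $P\supset Q$ are the weight and root lattices. We put $\lambda^*=-w_0\lambda$ and $N=\ell(w_0)$. For $\delta\in P$ we write $\delta=[\delta]_+-[\delta]_-$, where $[\delta]_\pm\in P_+$ involve disjoint sets of fundamental weights. The skew field of fractions of an Ore domain $R$ is $\cF(R)$. A quotient of homogeneous elements is again called homogeneous. Clusters and cluster variables include the frozen variables. General facts on cluster algebras are collected in Appendix \ref{app}.

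\section{Quantum configuration spaces and their seeds}\label{sec:recall}
This section lists the known results that we use.

\subsection{Quantum configuration spaces}
The $\Uq$-module algebra $\cO_q(\sA_G)=\bigoplus_{\lambda\in P_+}\cO(\lambda)$, with $\cO(\lambda)\cong V(\lambda)^*$, is generated by the $\cO(\varpi_s)$. In a braided tensor product, weight vectors $\psi$ of an earlier factor and $\phi$ of a later factor satisfy
\begin{equation}\label{eq:braid}
\phi\psi=q^{-(\wt\phi,\wt\psi)}\sum_{\alpha\in Q_+}\sum_i(B^+_{\alpha,i}\psi)(B_{\alpha,i}\phi).
\end{equation}
Here $\sum_iB_{\alpha,i}\otimes B_{\alpha,i}^+\in(\Uq^-)_{-\alpha}\otimes(\Uq^+)_\alpha$ is a component of the quasi-$R$-matrix. It equals $1\otimes1$ for $\alpha=0$, and is a nonzero multiple of $F_s\otimes E_s$ for $\alpha=\alpha_s$. Up to an overall power of $q$, formula \eqref{eq:braid} also holds for homogeneous weight vectors in a single copy of $\cO_q(\sA_G)$ \cite[Lemma 5.1]{IO}.

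The algebra $R_K$ is a $P_+^K$-graded Ore domain. Its component $R_K(\bl)$ has the same dimension as the component $\oR_K(\bl)$ of the classical ring $\oR_K:=\cO(\sA_G^K)^G$.

The quantum cyclic shift $\sigma_K$ is the automorphism of $R_K$ that moves the last tensor factor to the front and multiplies by a fixed character of its weight \cite[Theorem 2]{IO}. Invariants have weight zero, so $\sigma_K^K=\mathrm{id}$.

An \emph{inscribed polygon} is a cyclically ordered sequence $p=(p_1,\dots,p_k)$ of distinct vertices. It gives an embedding $\iota_p\colon R_k\to R_K$. For increasing $p$ this map inserts $1$ in the unused factors, and in general it is determined by $\iota_{(p_2,\dots,p_k,p_1)}=\iota_p\sigma_k$. By the description of $\sigma_K$, these maps compose in the evident way, and $\sigma_K\iota_p=\iota_{p+1}$. Elements of $\iota_p(\cF(R_k))$ are said to be \emph{supported on $p$}.

The algebra $R_2$ is a polynomial ring in elements $D_{\varpi_s}$ of degree $(\varpi_s,\varpi_s^*)$, which $\sigma_2$ permutes \cite[Section 6]{IO}. We call the $\iota_{(a,b)}(D_{\varpi_s})$ the \emph{edge variables} of $(a,b)$. We need three further facts.

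\begin{itemize}
\item[(F1)] \cite[Theorem 3]{IO}. Homogeneous elements supported on the two sides of a diagonal commute up to a power of $q$, whose exponent is bilinear in their degrees.
\item[(F2)] \cite[Theorem 1]{IO}. The algebra $R_K^{\{K\}}$ is identified with a smash product $\cO_q(\sA_G)^{\bt(K-2)}\otimes\Bbbk[P]$. The basis elements $e(\mu)$ of $\Bbbk[P]$ are the Laurent monomials in the edge variables of $(K,1)$. We index the tensor factors by $j\in[2,K-1]$ and write $\xi^{[j]}$ for an element of the $j$-th one. For $p=(1,\dots,K)$ with some intermediate vertices omitted, $\iota_p$ becomes the inclusion of the remaining factors. A homogeneous element supported on $(1,j,K)$ has the form $\xi^{[j]}e(\lambda_K^*)$, with $\xi\in\cO(\lambda_j)$ of weight $\lambda_1-\lambda_K^*$.
\item[(F3)] \cite[Theorem 7.2]{IO}. The localization of $\cO_q(\sA_G)^{\bt2}$ at the invariants $D_{\varpi_s}$ contains $\cO_q(G)$ as a subalgebra. The identification is given by multiplication in $\cO_q(G)$, so it is $\Uq$-linear.
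\end{itemize}

\subsection{Quantum seeds}
\begin{itemize}
\item[(S1)] \cite[Theorem 7 and Section 8]{IO}. Each reduced word $\bs=(s_1,\dots,s_N)$ of $w_0$ gives a quantum seed $\bi_\triangle(\bs)$ with $U_q^\times=R_3^\times$. These seeds are mutation equivalent, and their frozen variables are the edge variables. The cluster consists of the edge variables of $(2,3)$ and one element of degree
\begin{equation}\label{eq:degree}
(\varpi_s,[\delta]_+^*,[\delta]_-)
\end{equation}
for each weight $\delta=r_{s_N}\cdots r_{s_{j+1}}\varpi_s$, where $s\in S$ and $0\leq j\leq N$. The components of these degrees are one-dimensional.
\end{itemize}
The set $\bA_{\bD}$ is the union of the images of these clusters under the maps $\iota_{(a,b,c)}$. Here $(a,b,c)$ runs over the triangles of $\bD$, with $a$ the marked corner.
\begin{itemize}
\item[(S2)] \cite[Theorems 5, 6 and 8]{IO}. For $K=4$ there are two decorated triangulations with different diagonals whose sets $\bA_{\bD}$ are the clusters of mutation equivalent seeds. For these seeds, $A_q^{\{1,3\}}=U_q^{\{1,3\}}=R_4^{\{1,3\}}$.
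\item[(S3)] \cite[Theorem 9 and its proof]{IO}. For a zigzag $\bD_0$, the set $\bA_{\bD_0}$ is the cluster of a quantum seed $\bi_K$ in $\cF(R_K)$ satisfying \eqref{eq:IO}. For $K=3,4$ it is one of the seeds above. Its frozen variables are the edge variables of the sides, and its monomials $X_k$ have degree zero. Its quiver is that of a word in the simple roots, with extra frozen vertices. Thus the row of a mutable position $k$ of the word has the entry $\pm1$ at the next occurrence $k^+$ of the same simple root, and the entry $0$ at all positions after $k^+$.
\end{itemize}

\subsection{Classical seeds}
\begin{itemize}
\item[(C1)] \cite{GS19}. Every $\bD$ gives a classical seed with cluster $\overline{\bA}_{\bD}\subset\oR_K$, and all these seeds are mutation equivalent. The variables on a triangle $(a,b,c)$ are the $\Delta_s(\mathsf A_b,\mathsf A_c)$ and the $\Delta_s(\mathsf A_a,\mathsf A)$. Here $\Delta_s$ is the classical edge variable, and $\mathsf A$ runs over suitably decorated flags of a minimal gallery between $\mathsf A_b$ and $\mathsf A_c$. The choices of reduced word correspond to the types of minimal gallery. By \cite[Sections 8, 9 and Appendix C]{IO}, the variables of $\overline{\bA}_{\bD}$ and $\bA_{\bD}$ have the same degrees, and the classical seed of $\bD_0$ has the same exchange matrix as $\bi_K$.
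\item[(C2)] \cite{SW,IOS}. With all frozen variables inverted, the classical upper cluster algebra is the corresponding localization of $\oR_K$.
\end{itemize}
We identify the specialization of $\bi_K$ at $q=1$ with the classical seed of $\bD_0$.

\section{Independence of the decorated triangulation}
A \emph{seed} or \emph{cluster of $R_K$} means one in the mutation class of $\bi_K$.

\begin{thm}\label{thm:indep}
\begin{enumerate}
\item Every $\bA_{\bD}$ is a cluster of $R_K$.
\item The automorphism $\sigma_K$ permutes the seeds of $R_K$.
\item Each $\iota_p$ sends cluster variables to cluster variables. If a diagonal cuts the $K$-gon into two polygons, then the union of any clusters of these two polygons is a cluster of $R_K$.
\end{enumerate}
\end{thm}

The proof occupies the rest of this section. We first show that a seed is determined by its cluster.

\begin{lem}\label{lem:rows}
Let $(A_j)_{j\in J}$ be a cluster of $R_K$. Its elements are homogeneous, and the rows of the exchange matrix form a basis of $\mathsf N=\{a\in\Z^J\mid\deg A^a=0\}$.

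Suppose that $a\in\mathsf N$ is primitive, that $A^a$ commutes with $A_j$ for all $j\neq k$, and that $A^aA_k=q^{-c}A_kA^a$ with $c>0$. Then $k$ is mutable and $A^a=X_k$.
\end{lem}
\begin{proof}
Consider $\bi_K$ first. By (S3), its rows lie in $\mathsf N$ and span a direct summand of $\Z^J$ of rank $|J|-K|S|$. The lattice $L$ spanned by the $\deg A_j$ contains the degree of every nonzero homogeneous element of $R_K$. Since $V(\varpi_s)^{\otimes2}$ contains both $V(2\varpi_s)$ and $V(2\varpi_s-\alpha_s)$, we get $L\supset Q^K$. Hence $\mathsf N$ has rank $|J|-K|S|$, and the rows form a basis of it.

A mutation changes the basis of $\Z^J$ and the system of rows by invertible integer matrices \cite[Section 3]{BZ}. It respects degrees because $\deg X_k=0$. So the first assertion holds for every seed.

For the second assertion, expand $a$ in the rows. The relations \eqref{eq:XA} show that only row $k$ occurs, with a positive coefficient. This coefficient is $1$ because $a$ is primitive.
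\end{proof}

Consequently, suppose that an automorphism of $R_K$ transforms degrees by an automorphism of $P^K$ and maps one cluster onto a cluster. Then it permutes all seeds.

\begin{lem}\label{lem:local}
Let $p$ be an inscribed $k$-gon with $k\geq3$, and let $\mathbf B,\mathbf B'$ be clusters of $R_k$. Suppose that $\iota_p(\mathbf B)\sqcup\mathbf C$ is a cluster of $R_K$, and that each element of $\mathbf C$ is supported on a polygon cut off by a side of $p$. Then $\iota_p(\mathbf B')\sqcup\mathbf C$ is a cluster of $R_K$.
\end{lem}
\begin{proof}
Let $i$ be a mutable index of $\mathbf B$. The monomial $\iota_p(X_i)$ has degree zero, so it commutes with $\mathbf C$ by (F1). Its exponent vector is primitive by Lemma \ref{lem:rows} for $R_k$. By the same lemma for $R_K$, the index $i$ is mutable in the large seed, and its row is the row of the small seed extended by zeros. Hence mutation at $i$ commutes with $\iota_p$. Now iterate.
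\end{proof}

\begin{prop}\label{prop:rotate}
The automorphism $\sigma=\sigma_3$ permutes the seeds of $R_3$.
\end{prop}
\begin{proof}
Let $(A_j)$ be the cluster of $\bi_\triangle(\bs)$. By (C1), some sequence of classical mutations moves the marked corner from $1$ to $2$. The same sequence of quantum mutations gives a cluster $(A_j')$ with $\deg A_j'=\deg\sigma(A_j)$. These components are one-dimensional, so $\sigma(A_j)=c_jA_j'$ with $c_j\in\Bbbk^\times$. We must show that $c_j=1$. This holds for frozen $j$, because $\sigma$ permutes the edge variables.

The clusters $(A_j)$ and $(A_j')$ have the same commutation matrix and the same lattice $\mathsf N$. By Lemma \ref{lem:rows} they have the same exchange matrix. So $A_j\mapsto A_j'$ defines an automorphism $\theta$ of $\cF(R_3)$ that permutes the seeds. It preserves $U_q^\times=R_3^\times$ and rotates degrees as $\sigma$ does. Thus $\chi=\theta^{-1}\sigma$ preserves $R_3^\times$, and $\chi(A_j)=c_jA_j$.

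The mutation of $A_k$ is $A^m(1+q^{c/2}X_k)$ with $m_k=-1$. If $\chi(X_k)\neq X_k$, then applying $\chi$ shows that $A^m\in U_q^\times$. This is impossible, since $A^m$ is not a Laurent polynomial in the mutated cluster. Hence $\chi$ fixes every $X_k$. By Lemma \ref{lem:rows} it therefore acts on homogeneous elements through a character of the degree lattice $L$.

This character is trivial on the frozen degrees, which span all $(\lambda,\lambda^*,0)$ with $\lambda\in P$ and their rotations. Modulo these degrees,
\[
(\lambda,0,0)\equiv-(0,\lambda^*,0)\equiv(0,0,\lambda),
\]
and likewise for the other positions. So the character is invariant under rotation, and $\chi$ commutes with $\theta$. From $\sigma^3=\mathrm{id}$ we obtain $\theta^3(A_j)=c_j^{-3}A_j$. The left side is a cluster variable, so $c_j^3=1$ by \eqref{eq:pointed}. The only cube root of unity in $\Bbbk$ is $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:indep}]
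Suppose that $\bA_{\bD}$ is a cluster. By (S1), Proposition \ref{prop:rotate} and Lemma \ref{lem:local}, we may change the word and the corner of any triangle. After decorating two adjacent triangles as in (S2), we may also flip their common edge, again by Lemma \ref{lem:local}. These moves lead from $\bD_0$ to every decorated triangulation, which proves (1).

The map $\sigma_K$ sends $\bA_{\bD}$ to the set attached to the rotated triangulation, so (2) follows. For (3), start from a triangulation containing the relevant edges and apply Lemma \ref{lem:local}.
\end{proof}

\section{Quantum upper cluster structure on $\cO_q(\Conf_K\sA_G)$}
\begin{thm}\label{thm:upper}
For every $I\subset[1,K]$ we have $R_K^I=U_q^I$. Moreover, $\oR_K$ equals the classical upper cluster algebra $U^\varnothing$ in which no frozen variable is inverted.
\end{thm}

We prove one inclusion in the quantum setting and the opposite one at $q=1$.

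\begin{lem}\label{lem:incl}
We have $R_K\subset U_q^\varnothing$.
\end{lem}
\begin{proof}
By \eqref{eq:IO} and \eqref{eq:UI}, it suffices to show that $\nu_f\geq0$ on $R_K$ for each frozen variable $f$. For $K=4$ this follows from (S2) and Theorem \ref{thm:indep}(2). For $K=3$, embed the triangle in a triangulated square so that $f$ stays frozen.

For general $K$, we may assume by cyclic symmetry that $f$ is not on the side $K$. By (F2), $R_K$ lies in the algebra generated by the $e(\mu)$ and the subalgebras $\iota_{(1,j,K)}(R_3)$. Clearly $\nu_f(e(\mu))=0$. For each $j$, choose $\bD$ containing the triangle $(1,j,K)$. By the case $K=3$, the elements of $\iota_{(1,j,K)}(R_3)$ are Laurent polynomials in the variables of this triangle, with nonnegative exponents in its edge variables. Computing $\nu_f$ in the cluster $\bA_{\bD}$ shows that it is nonnegative on them.
\end{proof}

\begin{lem}\label{lem:classical}
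The elements of each $\overline{\bA}_{\bD}$ are irreducible in $\oR_K$, and $U^\varnothing\subset\oR_K$.
\end{lem}
\begin{proof}
The ring $\oR_K$ consists of the invariants in the factorial ring $\cO(G^K)$ under a connected group without nontrivial characters. So it is factorial. Factors of homogeneous elements are homogeneous, and a nonconstant invariant involves at least two flags. Hence the edge variables are irreducible.

If an element of degree \eqref{eq:degree} is a product of two elements, then one factor has degree $(0,\mu^*,\mu)$. Both $[\delta]_+-\mu$ and $[\delta]_--\mu$ are then dominant, so $\mu=0$. This proves irreducibility.

Let $x\in U^\varnothing$. By (C2), some monomial in the frozen variables multiplies $x$ into $\oR_K$. By the definition of $U^\varnothing$, so does some monomial in the mutable variables of $\overline{\bA}_{\bD_0}$. These two monomials are coprime, so $x\in\oR_K$.
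\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
The algebras $U_q^\varnothing$ and $U^\varnothing$ are graded, since all cluster variables are homogeneous. Lemma \ref{lem:incl}, specialization (Appendix \ref{app}) and Lemma \ref{lem:classical} give
\[
\dim R_K(\bl)\leq\dim U_q^\varnothing(\bl)\leq\dim U^\varnothing(\bl)\leq\dim\oR_K(\bl).
\]
The outer terms are equal and finite. So $R_K=U_q^\varnothing$ and $\oR_K=U^\varnothing$. The statement for general $I$ follows from \eqref{eq:UI} by localization.
\end{proof}

\section{Generation after localization}
\begin{thm}\label{thm:local}
Suppose that $|I|\geq2$, or that $|I|=1$ and $G$ is $SL_n$ or $Sp_4$. Then $A_q^I=R_K^I$.
\end{thm}
\begin{proof}
By cyclic symmetry we may assume $K\in I$, and we use the identification (F2). We have $A_q^I\subset U_q^I=R_K^I$, and $A_q^I$ contains all $e(\mu)$. So it suffices to show that $A_q^I$ contains $\cO(\varpi_t)^{[j]}$ for all $t\in S$ and $j\in[2,K-1]$.

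Mark the corner $j$ of the triangle $(j,K,1)$. By (F2), the variable of degree \eqref{eq:degree} is $\xi^{[j]}e(\mu)$ with $\xi\in\cO(\varpi_s)$ nonzero of weight $-\delta$. Every $\delta\in W\varpi_s$ occurs for some reduced word. By Theorem \ref{thm:indep}, $A_q^I$ therefore contains the extremal weight vectors of every $\cO(\varpi_t)^{[j]}$.

\smallskip\noindent\emph{The groups $SL_n$ and $Sp_4$.}
For $SL_n$ the extremal vectors span each $\cO(\varpi_t)$. For $Sp_4$ only the zero weight vector of the five-dimensional module $\cO(\varpi_2)$ is missing. Mark the corner $1$ of $(1,j,K)$ and take $\delta=r_1\varpi_1=\varpi_2-\varpi_1$. The resulting variable has degree $(\varpi_1,\varpi_2,\varpi_1)$, and so supplies the missing vector.

\smallskip\noindent\emph{Two adjacent sides.}
We may assume $\{K,1\}\subset I$. Let $y\in\cO(\varpi_s^*)$ be an extremal vector of weight $\varpi_s-\alpha_s$. Then $E_sy$ is a highest weight vector, and $(\Uq^+)_\alpha y=0$ for $\alpha\neq0,\alpha_s$. For a weight vector $\phi\in\cO(\varpi_t)$ and any $j\geq2$, formula \eqref{eq:braid} becomes
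\begin{equation}\label{eq:comm}
\phi^{[j]}y^{[2]}-c\,y^{[2]}\phi^{[j]}=c'\,(E_sy)^{[2]}(F_s\phi)^{[j]},\qquad c,c'\in\Bbbk^\times .
\end{equation}
The element $(E_sy)^{[2]}$ is a multiple of an edge variable of $(1,2)$, so it is invertible in $A_q^I$. Hence $\phi^{[j]}\in A_q^I$ implies $(F_s\phi)^{[j]}\in A_q^I$. Starting from a highest weight vector, we obtain all of $\cO(\varpi_t)^{[j]}$.

\smallskip\noindent\emph{Two disjoint sides.}
Assume $\{K,i\}\subset I$ with $2\leq i\leq K-2$. Apply (S2) and Theorem \ref{thm:indep}(3) to the quadrilateral $(K,1,i,i+1)$. It follows that $A_q^I$ contains the factors $i$ and $i+1$, and the copy of $\cO_q(G)$ in their localized product given by (F3). The inverted elements are $\Uq$-invariant, so \eqref{eq:braid} remains valid between this copy and the other factors.

Let $(v_b)$ be a basis of $V(\varpi_s^*)$, and let $y_b\in\cO_q(G)$ be the matrix coefficient of $y\in V(\varpi_s^*)^*$ and $v_b$. For $j>i+1$, formula \eqref{eq:comm} holds with $y_b$ in place of $y^{[2]}$. The elements $E_sy_b$ are the matrix coefficients of the nonzero vector $E_sy$. The antipode of $\cO_q(G)$ is bijective, so the antipode axioms show that these elements generate the unit left ideal, and also the unit right ideal. Thus $\phi^{[j]}\in A_q^I$ again implies $(F_s\phi)^{[j]}\in A_q^I$.

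For $j<i$, use instead the matrix coefficients $y_b'$ of a vector of weight $\alpha_s-\varpi_s$ in $V(\varpi_s)^*$. Now \eqref{eq:braid} reads
\[
y_b'\phi^{[j]}-c\,\phi^{[j]}y_b'=c'\,(E_s\phi)^{[j]}(F_sy_b').
\]
So $\phi^{[j]}\in A_q^I$ implies $(E_s\phi)^{[j]}\in A_q^I$, and we start from a lowest weight vector.
\end{proof}

\section{Obstructions to generation}
\begin{thm}\label{thm:fail}
We have $A_q^I\neq R_K^I$ in each of the following cases.
\begin{enumerate}
\item $|I|\leq1$, and $G$ is neither $SL_n$ nor $Sp_4$.
\item $I=\varnothing$, $G=SL_n$ with $n\geq7$, and $K=3$.
\item $I=\varnothing$, $G=SL_n$ with $n\geq5$, and $K\geq4$.
\item $I=\varnothing$, $G=Sp_4$, and $K\geq5$.
\item $I=\varnothing$, $G=SL_4$, and $K\geq6$.
\end{enumerate}
\end{thm}

By Theorem \ref{thm:upper}, all cluster variables have degrees in $P_+^K$. Specialization is a degree-preserving bijection from quantum to classical cluster variables. In each case we restrict the classical cluster variables of one degree, and then examine the products in the quantum algebra. We omit trailing zeros from degrees.

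\subsection{Monomials of a cluster variable}
Fix a reduced word $(i_1,\dots,i_N)$ of $w_0$. With $x_s(t)=\exp(te_s)$, put $u_j=x_{i_1}(t_{j,1})\cdots x_{i_N}(t_{j,N})$ for $j\in[2,K-1]$. Consider the configurations
\[
\mathsf A_1=[U^+],\qquad \mathsf A_j=u_2\cdots u_{j-1}\vw h_j[U^+]\quad(2\leq j\leq K),
\]
parametrized by the torus of all $t_{j,l}\in\C^\times$ and $h_j\in H$. The value of $f\in\oR_K(\bl)$ on them is $f(t)\prod_{j\geq2}h_j^{\lambda_j}$ for a polynomial $f(t)$.

Let $\bD$ be the fan triangulation at the vertex $1$, with all marked corners at $1$. The partial products of $u_j$ give a minimal gallery from $\mathsf A_j$ to $\mathsf A_{j+1}$, all of whose flags are opposite to $\mathsf A_1$. Decorate the triangles so that these are the galleries in (C1). Then every variable of $\overline{\bA}_{\bD}$ is nowhere zero on the torus, so it is a multiple of a character. The $G$-orbits of our configurations are dense in $\sA_G^K$. Hence distinct Laurent monomials in $\overline{\bA}_{\bD}$ give distinct characters, and the monomials of $f(t)$ correspond to the monomials of the cluster expansion of $f$.

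\begin{lem}\label{lem:criterion}
Let $x$ be a classical cluster variable whose degree is nonzero at three or more vertices. Let $D$ be a product of edge variables of the fan and of inverses of frozen variables, with $\deg D=m\deg x$ for some $m\geq1$. Then $D(t)$ is not proportional to a product of $m$ monomials occurring in $x(t)$.
\end{lem}
\begin{proof}
The variable $x$ is not an edge variable, so it is mutable. Choose a cluster containing $x$. Let $\nu$ be the monomial valuation that equals $1$ on $x$ and $0$ on the other variables of this cluster.

Suppose that an edge variable $y$ has $\nu(y)>0$. Then $y/x$ is a Laurent polynomial in this cluster, with nonnegative exponents in $x$ and in the frozen variables. It is thus Laurent in every adjacent cluster as well, so $y/x\in U^\varnothing=\oR_K$. This contradicts the irreducibility of $y$. Hence $\nu(D)\leq0$.

By Lemma \ref{lem:valuation}, $\nu$ is also monomial for $\overline{\bA}_{\bD}$. So every monomial in the expansion of $x$ has valuation at least $1$, and $D$ cannot be a product of such monomials.
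\end{proof}

\subsection{Zero weight vectors}
We choose a set $\Sigma\subset S$ as follows.
\begin{itemize}
\item In case (1), $\Sigma=\{s\}$. Here $\varpi_s$ is the highest short root if $G$ has type $C_n$ with $n\geq3$, and the highest root otherwise. The root $\alpha_s$ has the same length as $\varpi_s$.
\item In case (2), $\Sigma=\{2,n-2\}$.
\end{itemize}
Put $\varpi=\sum_{s\in\Sigma}\varpi_s$, $\alpha=\sum_{s\in\Sigma}\alpha_s$ and $e_\Sigma=\prod_{s\in\Sigma}e_s$. Then $\varpi^*=\varpi$ and $\alpha\in W\varpi$. Let $V$ be the irreducible $G$-module of highest weight $\varpi$, with extremal vectors $v_\beta$ for $\beta\in W\varpi$. Put $v_\pm=v_{\pm\varpi}$ and $z=e_\Sigma v_{-\alpha}\in V_0$.

An element $x\in\oR_K$ of degree $(\mu,\mu^*,\varpi)$ satisfies $x(t)=\xi_x(u_2v_-)$ for a unique functional $\xi_x\in V^*$ of weight zero.

\begin{lem}\label{lem:trilinear}
Some $x$ of degree $(\varpi,\varpi,\varpi)$ has $\xi_x(z)\neq0$.
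\end{lem}
\begin{proof}
By \cite{PRV}, the functionals $\xi_x$ in this degree are those of weight zero that are killed by $e_t$ for $t\notin\Sigma$ and by $e_s^2$ for $s\in\Sigma$. The second condition is automatic, since $2\alpha_s$ is not a weight of $V$.

In case (1), the vectors $e_tv$, with $v$ spanning a nonzero weight space $V_{-\alpha_t}$, form a basis of $V_0$. Take the element of the dual basis corresponding to $z$.

In case (2), view $V$ inside $\mathrm{End}(\bigwedge^2\C^n)$. Let $\xi$ be the sum of the four diagonal entries indexed by $\{i,j\}$ with $i\leq2$ and $j\geq n-1$. It is killed by $e_t$ for $t\notin\Sigma$. Up to a scalar, $z$ is a signed sum of the four diagonal matrix units indexed by $\{i,j\}$ with $i\in\{2,3\}$ and $j\in\{n-2,n-1\}$. Only $\{2,n-1\}$ contributes to $\xi(z)$, so $\xi(z)\neq0$.
\end{proof}

\begin{prop}\label{prop:zero}
If $x$ is a classical cluster variable or a frozen monomial of degree $(\mu,\mu^*,\varpi)$, then $\xi_x(z)=0$.
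\end{prop}
\begin{proof}
There is a sequence of simple reflections that takes $\alpha$ to $\varpi$, raises the weight at every step, and ends with the reflections in $\Sigma$. In case (1) any raising sequence has this form. In case (2), first sort the coordinates of $\alpha$ within the blocks $[1,2]$, $[3,n-2]$ and $[n-1,n]$, which gives $\varpi-\alpha$.

Let $\mathsf e=e_{j_1}^{a_1}\cdots e_{j_r}^{a_r}$ be the corresponding monomial, so that $\mathsf ev_\alpha\in\C^\times v_+$. Its leftmost factors form $e_\Sigma$. The reversed monomial $\mathsf e'$ satisfies $\mathsf e'v_-\in\C^\times v_{-\alpha}$. The word $(j_1,\dots,j_r,\Sigma,j_r,\dots,j_1)$ raises $-\varpi$ to $\varpi$ at every step, so it is reduced. Extend it to a reduced word of $w_0$, and use this word for the $u_j$.

Let $m_1\neq m_2$ be the monomials in the parameters of $u_2$ that correspond to $\mathsf ee_\Sigma$ and to $e_\Sigma\mathsf e'$, where the displayed factor $e_\Sigma$ uses the middle letters. The product of edge variables of $(2,3)$ of degree $(0,\varpi,\varpi)$ evaluates to a multiple of the coefficient of $v_+$ in $u_2v_-$. This coefficient is a monomial, and $\mathsf ee_\Sigma^2\mathsf e'v_-\neq0$, so it is proportional to $m_1m_2$. The edge variables of $(1,2)$ and $(1,3)$ do not depend on $t$. We thus obtain an element $D$ as in Lemma \ref{lem:criterion}, of degree
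\[
(0,\varpi,\varpi)+(\varpi,0,\varpi)+(2\mu-\varpi,2\mu^*-\varpi,0)=2\deg x,
\]
with $D(t)$ proportional to $m_1m_2$.

The vector $e_\Sigma\mathsf e'v_-$ is a nonzero multiple of $z$. The vector $\mathsf ee_\Sigma v_-$ lies in $e_\Sigma V_{-\alpha}=\C z$, and we claim that it is nonzero. By Lemma \ref{lem:trilinear} there is an invariant trilinear form $\Phi$ on $V$ with $\Phi(v_+,z,v_-)\neq0$. Every $e_t$ kills $v_+$, so
\[
\Phi(v_+,v_-,\mathsf ee_\Sigma v_-)=\pm\Phi(v_+,e_\Sigma\mathsf e'v_-,v_-)\neq0 .
\]
Hence, if $\xi_x(z)\neq0$, both $m_1$ and $m_2$ occur in $x(t)$. This is impossible for a frozen monomial. For a cluster variable it contradicts Lemma \ref{lem:criterion}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fail}(1)]
Equality for $I=\varnothing$ would imply equality for every $I$. So by cyclic symmetry we may assume $I=\{1\}$. By (F2), the component of $R_K^I$ of degree $(0,0,\varpi)$ has dimension $\dim V_0$.

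The weight $\varpi$ is fundamental. So a product of generators of $A_q^I$ of this degree is a single cluster variable of some degree $(\mu,\mu^*,\varpi)$, times a Laurent monomial in the edge variables of $(1,2)$. For the classical cluster variables $x$ of such degrees, the functionals $\xi_x$ are linearly independent (Appendix \ref{app}). By Proposition \ref{prop:zero} they all vanish on $z\neq0$. Hence there are fewer than $\dim V_0$ such variables, and the products cannot span the component.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fail}(2)]
Write $(\varpi,\varpi,\varpi)$ as a sum of two nonzero degrees with nonzero components. If a summand contains $k$ copies of $\varpi_2$ and $l$ copies of $\varpi_{n-2}$, then $n$ divides $2(k-l)$. Since $n\geq7$, this forces $k=l$. So one summand is the degree of an edge variable. The other is a permutation of $(\varpi_2,\varpi_{n-2},\varpi)$, whose component is spanned by a product of two edge variables.

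The component of $A_q^\varnothing$ of degree $(\varpi,\varpi,\varpi)$ is therefore spanned by cluster variables and frozen monomials. Their specializations are linearly independent. By Lemma \ref{lem:trilinear} and Proposition \ref{prop:zero} they lie in a proper subspace of $\oR_3(\varpi,\varpi,\varpi)$. So there are too few of them to span $R_3(\varpi,\varpi,\varpi)$.
\end{proof}

\subsection{Two planes and two coplanes}
\begin{proof}[Proof of Theorem \ref{thm:fail}(3)]
Take $\bl=(\varpi_2,\varpi_{n-2},\varpi_2,\varpi_{n-2})$. The component has dimension $3$. Since $n\geq5$, the only products in this degree pair an edge variable of $(1,2)$ with one of $(3,4)$, or one of $(2,3)$ with one of $(4,1)$. By (F1) they span a space of dimension at most $2$. It remains to show that no classical cluster variable has degree $\bl$.

Translate the configuration by $u_2^{-1}$. The planes at the vertices $1$ and $3$ are then the coordinate planes with indices $\{1,2\}$ and $\{n-1,n\}$. The coplanes at the vertices $2$ and $4$ are spanned by the first two rows of $u_2$ and of $u_3^{-1}$. Let $p_J$ and $p_J'$ be the minors of these two pairs of rows in the columns $J$, and put $C=\{1,2,n-1,n\}$. The $4\times4$ determinant of all pairings between planes and coplanes is an invariant of degree $\bl$, equal to
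\[
\sum_{J\subset C,\ |J|=2}\pm\,p_J\,p'_{C\setminus J}.
\]
The terms with $J=\{1,2\}$ and $J=\{n-1,n\}$ are the two products of edge variables. Let $h$ be the sum of the other four terms. The six terms are nonzero and have different weights in the parameters of $u_2$, so they share no monomial. In particular, $h$ and the two products form a basis of $\oR_K(\bl)$.

Let $x$ be a cluster variable of degree $\bl$. By Lemma \ref{lem:criterion} with $m=1$, neither product occurs in $x$, so $x$ is a multiple of $h$. The $p_J$ have nonnegative coefficients, and
\[
p_{1,n-1}\,p_{2,n}=p_{1,2}\,p_{n-1,n}+p_{1,n}\,p_{2,n-1}.
\]
Hence the monomial $p_{1,2}p_{n-1,n}$ is the product of a monomial of $p_{1,n-1}$ and a monomial of $p_{2,n}$. The same holds for the $p_J'$, as one sees by changing the signs of the parameters. So the terms of $h$ with $J=\{1,n-1\}$ and $J=\{2,n\}$ contain two monomials whose product is proportional to the product of the four edge variables. This contradicts Lemma \ref{lem:criterion} with $m=2$.
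\end{proof}

\subsection{Planes in $\C^4$}
For $SL_4$ use the word $(2,1,3,2,1,3)$, so that
\[
u_2u_3\cdots=\prod_{k\geq1}x_2(a_k)x_1(b_k)x_3(c_k).
\]
For $Sp_4\subset SL_4$ use the same product with $c_k=b_k$. Put
\[
\tau_k=\sum_{l<k}b_l,\qquad\eta_k=\sum_{l<k}c_l,\qquad
\mathsf n_k=\begin{pmatrix}\tau_k\\1\end{pmatrix}\begin{pmatrix}1&-\eta_k\end{pmatrix},\qquad
Y_i=a_{2i-1}\mathsf n_{2i-1}+a_{2i}\mathsf n_{2i},
\]
and write $\tau_{kl}=\tau_l-\tau_k$ and $\eta_{kl}=\eta_l-\eta_k$. Block multiplication shows that for $j\geq2$ the plane of $\mathsf A_j$ is the graph of the matrix $Z_j=Y_1+\dots+Y_{j-2}$.

Let $\omega_j\in V(\varpi_2)$ be the Pl\"ucker vector of the plane of $\mathsf A_j$. The group acts on $V(\varpi_2)$ as $SO_6$, respectively $SO_5$. Up to nonzero constants,
\[
\langle\omega_1,\omega_j\rangle=1,\qquad\langle\omega_i,\omega_j\rangle=\det(Z_j-Z_i),\qquad
\det Y_i=a_{2i-1}a_{2i}b_{2i-1}c_{2i-1}.
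\]
Likewise $\det(\omega_1,\omega_2,\dots)$ is the determinant of the $Y_i$, regarded as vectors in the space of all, respectively traceless, $2\times2$ matrices.

\begin{proof}[Proof of Theorem \ref{thm:fail}(4)]
Take $\bl=(\varpi_2,\dots,\varpi_2)$ with five entries. One or three vectors have no multilinear $SO_5$-invariant, so there are no products in this degree. The classical component is spanned by $x=\det(\omega_1,\dots,\omega_5)$.

The coefficients of $a_1a_3a_5$ and $a_2a_4a_6$ in $x(t)$ are nonzero multiples of $\tau_{13}\tau_{15}\tau_{35}$ and $\tau_{24}\tau_{26}\tau_{46}$. They contain $b_1^2b_3$ and $b_3b_5^2$. The product of the two resulting monomials is proportional to $\det Y_1\det Y_2\det Y_3$, and hence to the product of the $\langle\omega_i,\omega_j\rangle$ around the pentagon. By Lemma \ref{lem:criterion}, no multiple of $x$ is a cluster variable. So $A_q^\varnothing$ vanishes in degree $\bl$.
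\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fail}(5)]
Take $\bl=(\varpi_2,\dots,\varpi_2)$ with six entries. A classical cluster variable of this degree has the form $x=x_0+\kappa\det(\omega_1,\dots,\omega_6)$, where $x_0$ is a polynomial in the $\langle\omega_i,\omega_j\rangle$. We first show that $\kappa=0$.

The part of $x(t)$ that is multilinear in $Y_1,\dots,Y_4$ is invariant under $SL_2\times SL_2$. So for $k_i\in\{2i-1,2i\}$ the coefficient of $a_{k_1}a_{k_2}a_{k_3}a_{k_4}$ is
\[
\sum_{\epsilon,\epsilon'\in\{0,1\}}\kappa_{\epsilon\epsilon'}P_\epsilon(\tau)P_{\epsilon'}(\eta),\qquad
P_0(\tau)=\tau_{k_1k_2}\tau_{k_3k_4},\quad P_1(\tau)=\tau_{k_1k_4}\tau_{k_2k_3},
\]
with constants $\kappa_{\epsilon\epsilon'}$ independent of the $k_i$. Under $\tau\leftrightarrow\eta$, the contribution of $x_0$ is symmetric. That of the determinant is antisymmetric and nonzero.

If $\kappa\neq0$, we may therefore assume $\kappa_{01}\neq0$, exchanging the $b_k$ with the $c_k$ if necessary. The two monomials
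\[
a_1a_3a_5a_7\,b_1b_5\,c_1c_3\qquad\text{and}\qquad a_2a_4a_6a_8\,b_3b_7\,c_5c_7
\]
both have coefficient $\kappa_{01}$ in $x(t)$. Their product is proportional to $\prod_{i=1}^4\det Y_i$, which contradicts Lemma \ref{lem:criterion}. So $\kappa=0$.

The diagram automorphism of $\Uq$ preserves the coproduct and the quasi-$R$-matrix. So it induces an automorphism $\gamma$ of $R_K$. The formula for the variables of $\bi_\triangle(\bs)$ in \cite[Section 8.2]{IO} is equivariant, so $\gamma$ maps $\bA_{\bD}$ to the cluster obtained by applying $*$ to all reduced words. Thus $\gamma$ permutes the seeds, and it commutes with specialization. It fixes the edge variables of degree $(\varpi_2,\varpi_2)$.

Consider a product of quantum cluster variables of total degree $\bl$. Each factor specializes to a polynomial in the $\langle\omega_i,\omega_j\rangle$. This was just shown for a factor involving six vertices, and is automatic for fewer vertices. Specialization is injective on cluster variables, so $\gamma$ fixes each factor. Hence $\gamma$ is the identity on $A_q^\varnothing\cap R_K(\bl)$.

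However, $V(\varpi_2)^{\otimes3}$ contains each of $V(2\varpi_1)$ and $V(2\varpi_3)$ exactly once. Decomposing the first three tensor factors gives two distinct lines in $R_K(\bl)$, and $\gamma$ exchanges them. So $A_q^\varnothing\neq R_K$.
\end{proof}

\section{Generation without localization}
\begin{thm}\label{thm:small}
For the pairs $(G,K)$ in Theorem \ref{intro:class}(3), the ring $\oR_K$ is generated by classical cluster variables, and $A_q^\varnothing=R_K$.
\end{thm}

The second assertion follows from the first. Indeed, products of classical variables that form a basis of $\oR_K(\bl)$ lift to linearly independent elements of $R_K(\bl)$. So we work at $q=1$ in this section, and we ignore nonzero scalar factors.

\subsection{The groups $SL_2$ and $SL_3$}
\begin{lem}\label{lem:triangle}
Let $G$ be $SL_n$ or $Sp_4$. A homogeneous element of $\oR_3$ whose degree at some vertex is fundamental is a product of cluster variables.
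\end{lem}
\begin{proof}
The weight spaces of the fundamental modules are one-dimensional. As in the proof of Theorem \ref{thm:local}, the element is a cluster variable times a Laurent monomial in the edge variables of the opposite side. The exponents are nonnegative because $\oR_3=U^\varnothing$.
\end{proof}

For $SL_2$ and $SL_3$, Weyl's first fundamental theorem shows that $\oR_K$ is generated by pairings and determinants of vectors and covectors. These involve at most three flags. So Lemma \ref{lem:triangle} and Theorem \ref{thm:indep}(3) prove Theorem \ref{thm:small} for these groups; compare \cite{FP}.

\subsection{The groups $SL_4$ and $Sp_4$}
A decorated flag for $SL_4$ gives a vector $v_i$, a bivector $\omega_i$ and a covector $f_i$. We call vectors and covectors the two \emph{kinds of spinors}, and write $(\,,)$ for their pairing. A bivector maps each kind to the other by a skew-symmetric map. We have $\omega_iv_i=0=\omega_if_i$, and $\omega_i\omega_j+\omega_j\omega_i$ is a nonzero constant times $\langle\omega_i,\omega_j\rangle$. For $Sp_4$ we identify the two kinds, so that $f_i=v_i$.

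A \emph{chain} is an invariant $(\psi_k,\omega_{j_1}\cdots\omega_{j_r}\psi_l')$, where $\psi_k$ and $\psi_l'$ are spinors at the vertices $k$ and $l$. We allow $k=l$.

\begin{lem}\label{lem:FFT}
Let $K\leq5$ for $SL_4$, and $K\leq4$ for $Sp_4$. Then $\oR_K$ is generated by
\begin{itemize}
\item the $\langle\omega_i,\omega_j\rangle$;
\item the chains in which $j_1,\dots,j_r$ are distinct and different from $k$ and $l$, each taken in any one order of $j_1,\dots,j_r$;
\item for $SL_4$, the determinants of four vectors or of four covectors.
\end{itemize}
\end{lem}
\begin{proof}
By the first fundamental theorem, the invariants are spanned by complete contractions. For $SL_4$ these involve copies of the volume form $\epsilon$ or of its dual, but not both. The tensor $\epsilon_{abcd}\omega^{ae}$ is a signed sum of terms $\delta^e_b\,\epsilon_{ghcd}\omega^{gh}$. So whenever an index of a bivector is contracted with $\epsilon$, we may assume that both are. Every contraction then splits into determinants, chains and traces of products of bivectors. For $Sp_4$ only chains and traces occur.

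The traces are invariants of fewer than $\dim V(\varpi_2)$ vectors under a special orthogonal group. So they are polynomials in the $\langle\omega_i,\omega_j\rangle$. Modulo products of invariants of positive degree, a chain is alternating in its bivectors. It therefore vanishes modulo products if a bivector is repeated or sits at $k$ or $l$.
\end{proof}

The determinants are cluster variables, by Lemma \ref{lem:recognize} and the Pl\"ucker relation
\[
\langle\omega_1,\omega_3\rangle\det(v_1,v_2,v_3,v_4)=\pm(v_2,\omega_1v_3)(v_4,\omega_3v_1)\pm(v_4,\omega_1v_3)(v_2,\omega_3v_1),
\]
and similarly for covectors. Here we mark the corners $2$ and $4$, and choose words for which all four weights of $V(\varpi_1)$ occur in \eqref{eq:degree}.

By Lemma \ref{lem:triangle}, it remains to treat the chains involving at least four vertices. We write $\psi_i,\psi_i'$ for spinors at $i$, of the kinds dictated by the pairings in which they occur. The bivector $\omega_j$ has rank two, and its image contains $\psi_j$. So any spinors $y,z,w$ of one kind satisfy
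\begin{equation}\label{eq:plucker}
(y,\omega_jz)(w,\psi_j)+(z,\omega_jw)(y,\psi_j)+(w,\omega_jy)(z,\psi_j)=0 .
\end{equation}
Let $(i,j)$ be a side of an inscribed polygon, and let $y$ be a spinor built from the flags of this polygon. Call $y$ \emph{admissible for $(i,j)$} if $(y,\psi_j)$ and $(y,\omega_j\psi_i)$ lie in one cluster of the polygon and are not edge variables of $(i,j)$.

Suppose that $y$ and $z$ are admissible on opposite sides of a diagonal $(i,j)$. Glue the two clusters by Theorem \ref{thm:indep}(3), and apply \eqref{eq:plucker} with $w=\psi_i$. Lemma \ref{lem:recognize} gives the following rule:
\begin{equation}\label{eq:rule}
(y,\omega_jz)\text{ is obtained by mutating the glued cluster at }(\psi_i,\psi_j).
\end{equation}

\begin{lem}\label{lem:admissible}
Let $i,l,k_1,\dots,k_r,j$ be the vertices of an inscribed polygon, listed in either direction. We allow $l=i$ if $r\geq1$. Then $\omega_{k_r}\cdots\omega_{k_1}\psi_l'$ is admissible for $(i,j)$.
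\end{lem}
\begin{proof}
First consider triangles. If $r=0$, then $(\psi_l',\psi_j)$ is frozen, and $(\psi_l',\omega_j\psi_i)$ has a degree of the form \eqref{eq:degree}. So the two lie in one cluster.

If $l=i$ and $r=1$, mark the corner $j$. Choose the gallery that starts at $k_1$ with the letters $1,3,2$ for $SL_4$, or $1,2$ for $Sp_4$. The weights $r_1\varpi_1$, $r_3\varpi_3$, $r_1r_3r_2\varpi_2$, respectively $r_1\varpi_1$, $r_1r_2\varpi_2$, give in \eqref{eq:degree} the degrees of $(\omega_{k_1}\psi_i',\psi_j)$ and $(\omega_{k_1}\psi_i',\omega_j\psi_i)$. Both functions are nonzero, so they belong to this cluster. The direction of the polygon is irrelevant: reversing a gallery replaces $\delta$ by $w_0\delta$, which exchanges the last two entries of \eqref{eq:degree}.

For the inductive step, let $y$ be admissible for $(i,k)$, attach a triangle $(i,k,j)$, and put $y'=\omega_ky$. By the triangle case, $z=\omega_j\psi_i'$ is admissible for $(i,k)$ on the other side. By \eqref{eq:rule}, some cluster contains $(y',\omega_j\psi_i')$, $(y,\psi_k)$ and $(\psi_i',\omega_j\psi_k)$. Apply \eqref{eq:plucker} to the spinors $y',\psi_i',\psi_k$. Since $\omega_k\psi_k=0$, it reads
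\[
(\psi_i',\omega_j\psi_k)(y',\psi_j)=\pm(y',\omega_j\psi_i')(\psi_k,\psi_j)+c\,(y,\psi_k)\langle\omega_k,\omega_j\rangle(\psi_i',\psi_j)
\]
with $c\neq0$. By Lemma \ref{lem:recognize}, mutation at $(\psi_i',\omega_j\psi_k)$ produces $(y',\psi_j)$. So $y'$ is admissible for $(i,j)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:small} for $SL_4$ and $Sp_4$]
Take a chain as in Lemma \ref{lem:FFT} with at least four vertices, and work in the polygon that they span. We show that it is a cluster variable for a suitable order of its bivectors.

If $k=l$, there are at least three bivectors. Put $i=k$, and let $j$ be the second bivector vertex along the boundary. The chain is then $(y,\omega_jz)$ with $y$ and $z$ as in Lemma \ref{lem:admissible}, and \eqref{eq:rule} applies.

If $k\neq l$, there are two or three bivectors. We can name the two boundary arcs between $k$ and $l$ so that the first carries at most one of them and the second at least one. Let $j$ be the vertex next to $k$ on the second arc. Let $z$ be obtained from $\psi_l'$ by applying the other bivectors of that arc in order.

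If the first arc is empty, put $i=l$ and $y=\psi_k$, and apply \eqref{eq:rule}. Otherwise let $i$ be its vertex, and put $y=\omega_i\psi_k$. Then $z$ is admissible for $(i,j)$, and $(y,\psi_j)$ is a mutable variable of the triangle $(i,k,j)$. Moreover $(y,\omega_j\psi_i)$ is proportional to the product of edge variables $(\psi_k,\psi_i)\langle\omega_i,\omega_j\rangle$. So \eqref{eq:plucker} with $w=\psi_i$ and Lemma \ref{lem:recognize} again show that $(y,\omega_jz)$ is a cluster variable.
\end{proof}

\subsection{Triples of flags for $SL_5$ and $SL_6$}
The case of $SL_5$ is due to Fei \cite{Fei17}. Let $G=SL_6$, and let $\Pi$ be the preprojective algebra of type $A_5$. Each finite-dimensional $\Pi$-module $M$ defines a function $\varphi_M\in\C[U^+]$, and $\varphi_{M\oplus M'}=\varphi_M\varphi_{M'}$. We use the following known results.

\begin{itemize}
\item[(P1)] \cite{PRV,Lusztig,GLS05}. Restriction to the triples $([U^+],\vw[U^+],u\vw[U^+])$ embeds $\oR_3(\bl)$ in a weight space of $\C[U^+]$. The image consists of the functions whose orders of nilpotency under the left and right Chevalley derivations are bounded by the coefficients of $\lambda_2^*$ and $\lambda_3^*$. For $\varphi_M$ these orders are the multiplicities of the simple modules in the top and the socle of $M$. The $\varphi_M$, with $M$ generic in an irreducible component of a module variety, form the dual semicanonical basis. Each image is spanned by part of this basis.
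\item[(P2)] \cite{GLS06,GLS12,Plamondon}. The cluster variables of $\C[U^+]$ are the $\varphi_M$ with $M$ indecomposable, rigid and reachable. Let $T=\bigoplus_jT_j$ be a reachable basic maximal rigid module. The leading monomial of any $\varphi_M$ in the cluster of $T$ depends only on the numbers $\dim\Hom(T_j,M)$. Distinct elements of the dual semicanonical basis have distinct leading monomials.
\item[(P3)] \cite{GLS05,BKL,BG}. The stable category of $\Pi$ is the cluster category of the weighted projective line of type $(2,3,6)$. All rigid modules are reachable. Each indecomposable summand of a generic module is rigid or lies in a homogeneous tube.
\end{itemize}
Up to signs, the restriction in (P1) sets the frozen variables of two sides equal to $1$, and turns a seed with marked corner $3$ into a standard seed of flag minors of $\C[U^+]$. Mutable variables are not divisible by frozen ones. So the lift of smallest degree of a cluster variable of $\C[U^+]$ is a cluster variable of $\oR_3$.

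We also recall the structure of the category in (P3) \cite{BKL}. Its indecomposable objects are the indecomposable sheaves. Those of a given slope form pairwise orthogonal tubes, all homogeneous except for three of ranks $2$, $3$ and $6$. The syzygy functor $\Omega$ rotates each tube. The sum of the objects at the mouth of a tube has a class in the Grothendieck group that depends only on the slope.

We let $T$ consist of the projective modules and the canonical tilting bundle. The nonprojective $T_j$ are line bundles, so they lie in tubes of rank $6$.

\begin{lem}\label{lem:tube}
Let $M$ be an indecomposable module in a homogeneous tube. There is a direct sum $E$ of indecomposable rigid modules with the same top and socle as $M$, such that $\dim\Hom(T_j,E)=\dim\Hom(T_j,M)$ for all $j$.
\end{lem}
\begin{proof}
Let $E_1,E_2$ be the objects at the mouth of the tube of rank $2$ with the slope of $M$. Each is rigid. Choose $m$ such that $E=(E_1\oplus E_2)^{\oplus m}$ has the same class as $M$. Note that $\Omega M\cong M$ and $\Omega E\cong E$.

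Let $L$ be indecomposable in a tube of rank at least $3$, and let $X\in\{M,E\}$. The space $\sHom(L,X)$ is the direct sum of $\Hom(L,X)$ and $\mathrm{Ext}^1(L,X)$, both computed for sheaves. At least one of the two vanishes, by the slopes or by orthogonality of tubes. So $\dim\sHom(L,X)$ is the absolute value of the Euler form, and it is the same for $M$ and $E$. The same holds for $\sHom(X,L)$.

The simple modules satisfy $\Omega^3\mathsf S_i\cong\mathsf S_{i^*}\not\cong\Omega\mathsf S_i$. So $\Omega^2\mathsf S_i\not\cong\mathsf S_i$, and they lie in tubes of rank at least $3$. As $X$ has no projective summand, no nonzero map between $\mathsf S_i$ and $X$ factors through a projective module. Hence $M$ and $E$ have the same top and socle, and therefore the same projective cover $P$. The exact sequence $0\to X\to P\to X\to0$ gives
\[
2\dim\Hom(T_j,X)=\dim\Hom(T_j,P)+\dim\sHom(T_j,X).
\]
The right side is the same for $X=M$ and $X=E$.
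\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:small} for $SL_6$]
Fix $\bl$, and consider the basis $(\varphi_M)$ of the image of $\oR_3(\bl)$ given by (P1). In each $M$, replace the nonrigid indecomposable summands as in Lemma \ref{lem:tube}, and call the result $E(M)$. It has the same top and socle as $M$. It also has the same dimension vector, because the projective modules are summands of $T$. So $\varphi_{E(M)}$ lies in the image of $\oR_3(\bl)$.

Tops and socles are additive, so the preimage of $\varphi_{E(M)}$ is a product of cluster variables. By (P2), $\varphi_{E(M)}$ has the same leading monomial as $\varphi_M$. These monomials are distinct, so the $\varphi_{E(M)}$ are linearly independent and again form a basis.
\end{proof}

Theorems \ref{thm:local}, \ref{thm:fail} and \ref{thm:small} cover all triples $(G,K,I)$. This completes the proof of Theorem \ref{intro:class}.

\appendix
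\section{Valuations on quantum cluster algebras}\label{app}
We use the conventions of \cite[Appendix A]{IO}. For a quantum seed with cluster $(A_j)_{j\in J}$, let $A^a$ $(a\in\Z^J)$ be the normalized monomials. Let $X_k$ be the monomial whose exponent vector is row $k$ of the exchange matrix. Compatibility means that
\begin{equation}\label{eq:XA}
X_kA_j=A_jX_k\quad(j\neq k),\qquad X_kA_k=q^{-c}A_kX_k\quad\text{with }c>0 .
\end{equation}
In particular, the exchange matrix has full rank. So at $q=1$ an element that is Laurent in one cluster and in all adjacent clusters is Laurent in every cluster \cite[Corollary 1.9]{BFZ}.

Every mutable cluster variable has an expansion
\begin{equation}\label{eq:pointed}
A^g\Big(1+\sum_{n\geq0,\ n\neq0}c_nX^n\Big).
\end{equation}
The mutable part of $g$ is nonzero and determines the variable. This holds both at $q=1$ and in the quantum case \cite{GHKK,Tran}; see also \cite[Theorem A.2]{IO}. Comparing leading monomials shows that $1$ and the mutable cluster variables are linearly independent over the Laurent polynomials in the frozen variables.

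A valuation $\nu$ with $\nu(q)=0$ is \emph{monomial} for a cluster if $\nu(\sum_ac_aA^a)=\min_a\nu(c_aA^a)$. There is a unique such valuation with a given restriction to $\Bbbk$ and given values $\nu(A_j)\in\Z$.

\begin{lem}\label{lem:valuation}
A valuation that is monomial for one cluster is monomial for every cluster.
\end{lem}
\begin{proof}
Let $\cF_k$ be the skew subfield generated over $\Bbbk$ by the $A_j$ with $j\neq k$. Clearing denominators gives $\nu(\sum_nf_nA_k^n)=\min_n\nu(f_nA_k^n)$ for $f_n\in\cF_k$. The mutated variable satisfies $(A_k')^n\in\cF_k^\times A_k^{-n}$. So the same formula holds with $A_k'$ in place of $A_k$.
\end{proof}

For a frozen variable $f$, let $\nu_f$ be the monomial valuation that is trivial on $\Bbbk$, equals $1$ on $f$, and equals $0$ on the other variables of a cluster. The two monomials of an exchange relation are coprime, so $\nu_f$ has the same description in every cluster. Hence
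\begin{equation}\label{eq:UI}
U_q^I=\{x\in U_q^\times\mid\nu_f(x)\geq0\text{ for all frozen $f$ on sides outside }I\}.
\end{equation}

Next take the monomial valuation that vanishes on a cluster and restricts to the order of vanishing at $q^{1/2d}=1$ on $\Bbbk$. It too has the same description in every cluster. Its residue map is what we call \emph{specialization}. It maps quantum seeds to classical seeds, and by \eqref{eq:pointed} it is a bijection on cluster variables. It maps the elements of $U_q^\varnothing$ of nonnegative valuation into $U^\varnothing$. An $n$-dimensional subspace of a quantum torus has a basis with $n$ linearly independent residues, because its elements of nonnegative valuation form a saturated lattice over a discrete valuation ring. So $\dim U_q^\varnothing(\bl)\leq\dim U^\varnothing(\bl)$.

\begin{lem}\label{lem:recognize}
Let $x$ be a mutable variable of a classical cluster, and let $y\in U^\varnothing$ satisfy $xy=c_1M_1+c_2M_2$ with $c_1,c_2\in\C^\times$. Suppose that $M_1$ and $M_2$ are coprime monomials in the other variables of the cluster, and that some variable has exponent $1$ in $M_1M_2$. Then $y$ is proportional to the mutation $x'$ of $x$.
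\end{lem}
\begin{proof}
The element $y$ is Laurent in the mutated cluster. So the exchange binomial $xx'$ divides $c_1M_1+c_2M_2$ in the Laurent ring of the other variables. The latter binomial is irreducible, and neither binomial has a monomial factor. Hence they are proportional.
\end{proof}

\end{document}
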